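\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\arccot}{arccot}
\newcommand{\En}{\mathcal E}
\newcommand{\Eout}{\mathcal E_{\mathrm{out}}}

\title{Stability and isoperimetry in quarter-pinched spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In a round sphere, every closed hypersurface of constant mean curvature which is stable under volume-preserving variations is a sphere. We show that this fails for strictly quarter-pinched metrics on $S^n$, in every dimension $n\geq3$. For $\delta<pq/(p^2+pq+q^2)$, we construct a $\delta$-pinched metric on $S^{p+q+1}$ containing a strictly stable $S^p\times S^q$. The constant is optimal for orbits of doubly warped metrics. In particular, for every $\delta<1/3$ there is a $\delta$-pinched three-sphere with an embedded minimal torus of index one. In high dimensions we prove that such products are global minimisers. Thus the isoperimetric regions of a strictly quarter-pinched sphere need not be balls, and its minimal hypersurface of least area need not be a sphere.
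\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Hypersurfaces of constant mean curvature are the critical points of the area under variations which preserve the enclosed volume. Those with non-negative second variation are called \emph{stable}, and they include the smooth boundaries of isoperimetric regions (see \cite{Ros}). Barbosa, do Carmo and Eschenburg \cite{BCE} proved that the closed stable hypersurfaces of a round sphere are the geodesic spheres. Likewise, by Simons \cite{Simons}, the equators are its only closed two-sided minimal hypersurfaces of index one.

A closed simply connected manifold with sectional curvature in $(1/4,1]$ is diffeomorphic to a sphere \cite{BS}, and one would like to know how much of the stability theory of the round sphere it retains. For unconstrained variations, Lawson and Simons \cite{LS} conjectured that it contains no stable minimal submanifold. Results on this conjecture and on its analogues can be found in \cite{Howard,FT,HW}. For two-sided hypersurfaces the unconstrained statement is immediate, since the Ricci curvature is positive. The question which remains in codimension one is the constrained one:
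\begin{quote}
\emph{Is every closed stable hypersurface of constant mean curvature in a strictly quarter-pinched sphere a topological sphere? Is every isoperimetric region a ball?}
\end{quote}

The closest earlier results concern dimension three, and they point towards a positive answer. Souam \cite{Souam} showed that stable surfaces and index one minimal surfaces are spheres if the metric is conformally flat with positive Ricci curvature. He also obtained stable tori by a conformal perturbation of the round metric which makes the normal Ricci curvature vanish along them. Torralbo and Urbano \cite{TU} studied the Berger spheres with shortened fibres. There, stable surfaces are spheres as long as the pinching constant is larger than $1/9$, and the Clifford torus becomes stable exactly at $1/9$.

In this paper we answer both questions in the negative. Section \ref{sec:stable} deals with the orbits $S^p\times S^q$ of a doubly warped metric on $S^{p+q+1}$. We first show that a stable orbit forces the pinching constant to be at most $pq/(p^2+pq+q^2)$ (Proposition \ref{necessary}). Then we prove that every smaller constant occurs (Theorem \ref{main1}). This gives strictly quarter-pinched counterexamples to the first question in all dimensions $n\geq3$. They are minimal and of index one when $n\neq4$, and they persist on an open set of metrics (Corollary \ref{alldim}). As in Souam's examples, the normal curvature is lowered along the hypersurface. This alone would give stability only when that curvature reaches zero. We also lower the curvature of the planes which mix the two factors, and this requires a deformation of the whole sphere.

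In Section \ref{sec:iso} we turn to global minimisers. For each $\delta<1/3$ and all large $n$, we find a $\delta$-pinched metric on $S^n$ and a volume for which every isoperimetric region is bounded by a product of two spheres (Theorem \ref{main2}). The proof uses the functional isoperimetric inequalities of Bobkov \cite{Bobkov} and Bakry and Ledoux \cite{BL}, in the way they were applied to product spaces by Barthe and Maurey \cite{BM} and Barthe \cite{Barthe}. In our case the product argument works only near one orbit, and an additional estimate is needed to handle the rest of the manifold without any loss. We finish by showing that, in large odd dimensions, the embedded minimal hypersurface of least area can be $S^p\times S^p$ (Corollary \ref{least}).

Our hypersurfaces are unstable without the volume constraint, so the Lawson--Simons conjecture itself is not affected. The question on isoperimetric regions is not decided here in low dimensions.

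\section{Preliminaries}

For $\delta>0$, a Riemannian metric is said to be \emph{$\delta$-pinched} if all its sectional curvatures, at all points, lie in $[\delta,1]$. It is \emph{strictly quarter-pinched} if a constant multiple of it is $\delta$-pinched for some $\delta>1/4$.

Let $\Sigma$ be a closed hypersurface of constant mean curvature, with unit normal $\nu$ and shape operator $A$. Its index form is
\[
Q(u)=\int_\Sigma \bigl(|\nabla u|^2-W u^2\bigr),\qquad W=|A|^2+\Ric(\nu,\nu).
\]
Then $\Sigma$ is stable if and only if $Q(u)\geq0$ for all $u$ with $\int_\Sigma u=0$ \cite{BCE}. We call it \emph{strictly stable} if the inequality is strict for $u\neq0$. The \emph{index} of a minimal hypersurface is the index of $Q$ on the space of all functions.

Next we recall some facts on doubly warped metrics (see \cite{Petersen}). Let $p,q\geq1$ and $n=p+q+1$, and let $g_p$, $g_q$ be the unit round metrics on $S^p$, $S^q$. We consider
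\begin{equation}\label{metric}
g=dt^2+a(t)^2g_p+b(t)^2g_q,\qquad -\ell_1<t<\ell_2,
\end{equation}
where $a,b>0$. We always require the following conditions at the end points. At $-\ell_1$, the function $a$ extends smoothly as an odd function of $t+\ell_1$ with $a'=1$, and $b$ as a positive even one. At $\ell_2$, the function $b$ extends smoothly as an odd function of $t-\ell_2$ with $b'=-1$, and $a$ as a positive even one. Then $g$ extends to a smooth metric on $S^n$, invariant under $O(p+1)\times O(q+1)$.

The curvature operator of $g$ is diagonal in the basis of two-vectors given by an adapted orthonormal frame. Its eigenvalues are
\begin{equation}\label{curv}
K_a=-\frac{a''}{a},\quad K_b=-\frac{b''}{b},\quad K_{ab}=-\frac{a'b'}{ab},\quad
\frac{1-a'^2}{a^2},\quad \frac{1-b'^2}{b^2}.
\end{equation}
The fourth occurs only if $p\geq2$, and the fifth only if $q\geq2$. Each eigenvalue is a sectional curvature, and every sectional curvature is a convex combination of them.

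By an \emph{orbit} we mean a level set $\Sigma_t$, with $-\ell_1<t<\ell_2$. It is a product of round spheres of radii $a$ and $b$, and its two sides are diffeomorphic to $D^{p+1}\times S^q$ and $S^p\times D^{q+1}$. Put
\[
\alpha=a'/a,\qquad \beta=-b'/b.
\]
The principal curvatures of $\Sigma_t$ are $\alpha$ and $-\beta$, with multiplicities $p$ and $q$. Hence $\Sigma_t$ has constant mean curvature, and it is minimal if and only if $p\alpha=q\beta$. The function $W$ is constant on $\Sigma_t$, and the first positive eigenvalue of the Laplacian is $\min\{p/a^2,q/b^2\}$. Therefore $\Sigma_t$ is stable if and only if
\begin{equation}\label{criterion}
\min\Bigl\{\frac p{a^2},\frac q{b^2}\Bigr\}\ \geq\ W=p\alpha^2+q\beta^2+pK_a+qK_b .
\end{equation}
If this inequality is strict and $W>0$, then $\Sigma_t$ is strictly stable and $Q$ is non-degenerate of index one.

Finally, we recall the Gaussian isoperimetric function. If $\Phi$ is the standard normal distribution function, it is given by $I=\Phi'\circ\Phi^{-1}$ on $(0,1)$, with $I(0)=I(1)=0$. It is symmetric about $1/2$ and satisfies $II''=-1$ and $I(1/2)=(2\pi)^{-1/2}$. Writing $d(x)=\min\{x,1-x\}$, we have, for $x,v\in(0,1)$,
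\begin{gather}
\tfrac12 d(x)\leq I(x)\leq d(x)\sqrt{2\log(1/d(x))},\label{I1}\\
I(x)\geq I(v)-\frac{I(v)}{d(v)}\,|x-v|.\label{I2}
\end{gather}
The two lower bounds follow from concavity, and hold also for $x=0,1$. For the upper bound, let $Z$ be a standard normal variable and let $\{Z>z\}$ have probability $d(x)$. The conditional mean of $Z$ on this event is $y=I(x)/d(x)$, and Jensen's inequality for $e^{yZ}$ gives $e^{y^2}\leq e^{y^2/2}/d(x)$.

\begin{theorem}[\cite{Bobkov,BL}]\label{bobkov}
Let $N$ be a closed connected Riemannian manifold with $\Ric\geq k^2$, where $k>0$, and let $\mu$ be its normalised volume. For every Lipschitz function $f:N\to[0,1]$,
\[
k\,I\Bigl(\int f\,d\mu\Bigr)\leq\int\sqrt{|\nabla f|^2+k^2I(f)^2}\;d\mu .
\]
The same inequality holds, with $k=1$, for the standard Gaussian measure on $\mathbb R$.
\end{theorem}

On $\mathbb R$, approximation extends the inequality to piecewise smooth functions with finitely many jumps. A jump of size $s$ at a point $z$ adds $|s|\Phi'(z)$ to the right side.

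\section{Stable products of spheres}\label{sec:stable}

We begin by observing that only three of the curvatures in \eqref{curv} have to be controlled.

\begin{lemma}\label{three}
If $0<\delta\leq K_a\leq1$, then $a'>0$ on $[-\ell_1,\ell_2)$ and
\[
\delta a^2\leq1-a'^2\leq a^2 .
\]
The same holds for $b$, with $b'<0$ on $(-\ell_1,\ell_2]$. Therefore $g$ is $\delta$-pinched if and only if $K_a$, $K_b$ and $K_{ab}$ take values in $[\delta,1]$.
\end{lemma}

\begin{proof}
The function $a$ is strictly concave and $a'(\ell_2)=0$, so $a'>0$ before $\ell_2$. Now integrate the identity $(1-a'^2)'=K_a\,(a^2)'$ from $-\ell_1$, where $1-a'^2$ and $a^2$ both vanish. The argument for $b$ is the same.
\end{proof}

\begin{proposition}\label{necessary}
If the metric \eqref{metric} is $\delta$-pinched and has a stable orbit, then
\[
\delta\leq\frac{pq}{p^2+pq+q^2}.
\]
If moreover this orbit is minimal and $p\leq q$, then $\delta\leq p/(2p+q)$.
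\end{proposition}

\begin{proof}
By Lemma \ref{three}, we have $\alpha,\beta>0$, $a^{-2}\leq1+\alpha^2$ and $b^{-2}\leq1+\beta^2$. Thus \eqref{criterion} implies
\[
q\beta^2\leq p-(p+q)\delta,\qquad p\alpha^2\leq q-(p+q)\delta .
\]
In particular $\delta<1$. We multiply these inequalities and use $\alpha\beta=K_{ab}\geq\delta$. The first bound then follows from the identity
\begin{equation}\label{factor}
\bigl(p-(p+q)\delta\bigr)\bigl(q-(p+q)\delta\bigr)-pq\delta^2
=(1-\delta)\bigl(pq-(p^2+pq+q^2)\delta\bigr).
\end{equation}
For a minimal orbit, $q\beta^2=p\alpha\beta\geq p\delta$, and this gives the second bound.
\end{proof}

The next lemma shows that the curvature estimates used in this proof can all be nearly sharp at the same orbit.

\begin{lemma}\label{construction}
Let $\delta,\alpha,\beta$ be positive numbers with $\delta<\alpha\beta<1$. For every small $\varepsilon>0$ there are numbers $\ell_1,\ell_2>0$ and functions $a,b$ as in \eqref{metric}, independent of $p$ and $q$, such that:
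\begin{enumerate}
\item[{\rm (i)}] $K_a$, $K_b$ and $K_{ab}$ take values in $[\delta,1]$;
\item[{\rm (ii)}] $K_a=K_b=\delta$ for $|t|\leq\varepsilon/2$;
\item[{\rm (iii)}] $a'(0)/a(0)=\alpha$ and $b'(0)/b(0)=-\beta$;
\item[{\rm (iv)}] $a(0)^{-2}\to1+\alpha^2$ and $b(0)^{-2}\to1+\beta^2$ as $\varepsilon\to0$.
\end{enumerate}
If $\alpha=\beta$, we can take $\ell_1=\ell_2$ and $b(t)=a(-t)$.
\end{lemma}

\begin{proof}
We will use the function
\[
h_\kappa(s)=\frac{\sqrt\kappa\,\tan(\sqrt\kappa\,s)}{\tan s},\qquad 0<\kappa\leq1,\quad 0<s<\pi/2 .
\]
It tends to $\kappa$ as $s\to0$. It is non-increasing, because
\[
s\,\frac{h_\kappa'(s)}{h_\kappa(s)}=\frac{2\sqrt\kappa\,s}{\sin(2\sqrt\kappa\,s)}-\frac{2s}{\sin 2s}
\]
and $x/\sin x$ increases on $(0,\pi)$.

Fix a smooth function $\chi:\mathbb R\to[0,1]$ which is $0$ on $(-\infty,1/2]$ and $1$ on $[1,\infty)$. For $\kappa\in[\delta,1]$, put
\[
K(t)=\delta+(1-\delta)\chi(-t/\varepsilon)+(\kappa-\delta)\chi(t/\varepsilon).
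\]
This function takes values in $[\delta,1]$. Let $u$ be the solution of
\[
u''=-Ku,\qquad u(0)=1,\qquad u'(0)=\alpha .
\]

For $t\leq0$ the function $u$ does not depend on $\kappa$. As $\varepsilon\to0$, it converges there, locally in $C^1$, to $\cos t+\alpha\sin t$. Hence it has a largest negative zero $-\ell_1$, and
\[
\ell_1\to\arccot\alpha\in(0,\pi/2),\qquad u'(-\ell_1)\to\sqrt{1+\alpha^2}.
\]
We define $\ell_2$ in the same way, with $\beta$ in place of $\alpha$.

For $0\leq t\leq\pi/2$, the function $u$ converges in $C^1$, uniformly in $\kappa$, to the positive function
\[
\cos(\sqrt\kappa\,t)+\frac{\alpha}{\sqrt\kappa}\sin(\sqrt\kappa\,t).
\]
The derivative of this limit at $s=\arccot\beta$ has the sign of $\alpha\beta-h_\kappa(s)$. It is positive for $\kappa=\delta$, since $h_\delta\leq\delta$, and negative for $\kappa=1$, since $h_1=1$. So, for small $\varepsilon$, we can choose $\kappa\in(\delta,1)$ with $u'(\ell_2)=0$.

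With this choice, let $a=u/u'(-\ell_1)$. Then $a>0$ on $(-\ell_1,\ell_2]$ and
\[
a(t)=\sin(t+\ell_1)\ \text{ for } t\leq-\varepsilon,\qquad
a(t)=a(\ell_2)\cos\bigl(\sqrt\kappa\,(\ell_2-t)\bigr)\ \text{ for } t\geq\varepsilon .
\]
We define $t\mapsto b(-t)$ by the same construction with $\alpha$ and $\beta$ interchanged, making the same choice of $\kappa$ if $\alpha=\beta$. The conditions at the end points hold, as do (ii), (iii), (iv) and the bounds for $K_a$ and $K_b$.

It remains to bound $K_{ab}$. On $[-\varepsilon,\varepsilon]$ we have $K_{ab}=\alpha\beta+O(\varepsilon)$, which lies in $(\delta,1)$ for small $\varepsilon$. For $t\geq\varepsilon$ we have $b(t)=\sin(\ell_2-t)$, and so $K_{ab}(t)=h_\kappa(\ell_2-t)$. By monotonicity, this lies between $K_{ab}(\varepsilon)$ and $\kappa$. The case $t\leq-\varepsilon$ is symmetric.
\end{proof}

\begin{theorem}\label{main1}
Let $1\leq p\leq q$ and
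\[
0<\delta<\frac{pq}{p^2+pq+q^2}.
\]
Then $S^{p+q+1}$ has a smooth $\delta$-pinched metric with an embedded, strictly stable hypersurface of constant mean curvature diffeomorphic to $S^p\times S^q$. If $\delta<p/(2p+q)$, the hypersurface can be chosen minimal, with index one and no non-zero Jacobi field.
\end{theorem}

\begin{proof}
The hypothesis implies $\delta<p/(p+q)$. By \eqref{factor}, there are $\alpha,\beta>0$ such that
\begin{equation}\label{choice}
\alpha\beta>\delta,\qquad q\beta^2<p-(p+q)\delta,\qquad p\alpha^2<q-(p+q)\delta .
\end{equation}
The last two inequalities give $\alpha\beta<1$. Take the metric provided by Lemma \ref{construction}. It is $\delta$-pinched by Lemma \ref{three}. On $\Sigma_0$ we have, by \eqref{choice},
\[
W=p\alpha^2+q\beta^2+(p+q)\delta<\min\{p(1+\alpha^2),\,q(1+\beta^2)\}.
\]
By Lemma \ref{construction} (iv), the inequality \eqref{criterion} is strict when $\varepsilon$ is small.

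If $\delta<p/(2p+q)$, choose $\delta'$ with $\delta<\delta'<1-(p+q)\delta/p$. Put $\alpha^2=q\delta'/p$ and $\beta^2=p\delta'/q$. Then $p\alpha=q\beta$, and \eqref{choice} holds because $p\leq q$.
\end{proof}

\begin{corollary}\label{alldim}
For every $n\geq3$ there is a non-empty $C^\infty$-open set of strictly quarter-pinched metrics on $S^n$, each of which has an embedded, strictly stable hypersurface of constant mean curvature diffeomorphic to a product of two spheres of positive dimension. If $n\neq4$, these hypersurfaces can be chosen minimal and of index one.
\end{corollary}

\begin{proof}
If $n$ is odd, take $p=q$. Both constants in Theorem \ref{main1} are then $1/3$. If $n$ is even, take $q=p+1$. The first constant is then $pq/(3pq+1)\geq2/7$. The second is $p/(3p+1)$, which is at least $2/7$ when $n\geq6$. So any $\delta\in(1/4,2/7)$ can be used.

The Jacobi operator of $\Sigma_0$ is invertible. By the implicit function theorem, every nearby metric has a nearby hypersurface with the same constant mean curvature. Strict stability, the index and strict quarter-pinching are preserved under small perturbations.
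\end{proof}

\begin{example}
Take $p=q=1$, $\delta=3/10$ and $\alpha=\beta=1/\sqrt3$. Then $\Sigma_0$ is a flat square minimal torus in a $3/10$-pinched three-sphere, with $W=19/15$. Its first positive eigenvalue tends to $20/15$ as $\varepsilon\to0$.
\end{example}

\begin{remark}
For the metrics of Theorem \ref{main1}, all eigenvalues of the curvature operator lie in $[\delta,1]$. Thus the first question of the introduction has a negative answer even under this stronger form of pinching.
\end{remark}

\section{Isoperimetric regions}\label{sec:iso}

In this section, volumes, areas and perimeters on $S^n$ are divided by the total volume. We write $\Vol(E)$ and $P(E)$ for the resulting volume and perimeter of a set $E$, and we identify sets which differ by a null set. An \emph{isoperimetric region} is a set of least perimeter among all measurable sets of the same volume.

\begin{theorem}\label{main2}
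Let $0<\delta<1/3$. For every sufficiently large $n$, there are a smooth $\delta$-pinched metric on $S^n$ and a number $v\in(0,1)$ such that every isoperimetric region of volume $v$ is diffeomorphic to
\[
D^{p+1}\times S^q\quad\text{or}\quad S^p\times D^{q+1},\qquad p=\Bigl\lfloor\frac{n-1}2\Bigr\rfloor,\quad q=n-1-p .
\]
If $n$ is odd, we can take $v=1/2$. In that case the isoperimetric regions of volume $v$ are precisely the two sides of a minimal hypersurface diffeomorphic to $S^p\times S^p$.
\end{theorem}

We first fix the metric. Apply Lemma \ref{construction} with $\alpha=\beta=1/\sqrt3$, so that $b(t)=a(-t)$ on an interval $(-\ell,\ell)$. The function
\[
\varphi(t)=-\log\frac{a(t)b(t)}{a(0)^2}
\]
is even and vanishes at $0$. It is strictly convex, since $\varphi''=K_a+K_b+(a'/a)^2+(b'/b)^2$. Because $\varphi''(0)=2\delta+2/3<4/3$, we can fix $\varepsilon$ so small that $\varphi''(0)<a(0)^{-2}$. Then we fix $\tau\in(0,\varepsilon/4)$ such that
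\begin{equation}\label{gap}
\varphi''(0)<\max\{a(t),b(t)\}^{-2}\qquad\text{for }|t|\leq2\tau .
\end{equation}
On this interval, $a$ is a multiple of $\cos(\sqrt\delta\,t-\vartheta)$ for a constant $\vartheta\in(0,\pi/2)$. Hence
\[
\varphi''(t)=\delta\sec^2(\sqrt\delta\,t-\vartheta)+\delta\sec^2(\sqrt\delta\,t+\vartheta),
\]
which is even and strictly convex. So $\varphi''$ is strictly increasing in $|t|$ there. Integrating $2\varphi'\varphi''$, we get
\begin{equation}\label{steep}
\varphi'(t)^2>2\varphi''(0)\varphi(t)\qquad\text{for }0<|t|\leq2\tau .
\end{equation}
None of these choices depends on $n$. In what follows, the symbols $O$ and $o$ refer to $n\to\infty$.

Let $\rho(t)$ be the area of $\Sigma_t$. It is the probability density on $(-\ell,\ell)$ proportional to $a^pb^q$. We put
\[
F(t)=\int_{-\ell}^t\rho,\qquad k(t)=\frac{\sqrt{p-1}}{\max\{a(t),b(t)\}},\qquad
c=\min_{|t|\leq2\tau}\frac{\rho(t)}{I(F(t))},\qquad w=\frac{c\,I(F)}{\rho}.
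\]
The Ricci curvature of $\Sigma_t$ is at least $k(t)^2$. Let $t_*$ be a point where the minimum defining $c$ is attained, and let
\[
v=F(t_*),\qquad \Lambda=\frac{c\,I(v)}{d(v)} .
\]
The region $\{t<t_*\}$ has volume $v$ and perimeter $c\,I(v)$. We will show that it is isoperimetric.

\begin{lemma}\label{asymptotics}
There are $\eta\in(0,1)$ and $h>0$, independent of $n$, such that for all large $n$:
\begin{enumerate}
\item[{\rm (i)}] $c\leq(1-\eta)k(t)$ for $|t|\leq2\tau$;
\item[{\rm (ii)}] $1-F(t)\leq\rho(t)/(hp)$ for $t\geq\tau$, and $F(t)\leq\rho(t)/(hp)$ for $t\leq-\tau$;
\item[{\rm (iii)}] $w\leq1$ for $|t|\leq2\tau$, and $w\leq1-\eta$ for $\tau\leq|t|\leq2\tau$;
\item[{\rm (iv)}] $\Lambda=o(p)$;
\item[{\rm (v)}] if $p=q$, then $t_*=0$ and $v=1/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The density $\rho$ is proportional to $e^{-p\varphi}b^{q-p}$, with $q-p\in\{0,1\}$. Laplace's method gives $F(0)\to1/2$ and $\rho(0)=(1+o(1))\sqrt{p\varphi''(0)/(2\pi)}$. Hence
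\begin{equation}\label{cbound}
c\leq\frac{\rho(0)}{I(F(0))}=(1+o(1))\sqrt{p\,\varphi''(0)} .
\end{equation}
Together with \eqref{gap}, this proves (i).

The function $V=-\log\rho$ is convex. On $[-2\tau,2\tau]$ it satisfies $V'=p\varphi'+O(1)$ and $V=p\varphi+O(\log p)$. By convexity,
\begin{equation}\label{tail}
1-F(t)\leq\frac{\rho(t)}{V'(t)}\ \text{ if } V'(t)>0,\qquad
F(t)\leq\frac{\rho(t)}{|V'(t)|}\ \text{ if } V'(t)<0 .
\end{equation}
Since $V'$ is increasing, (ii) follows with $h=\varphi'(\tau)/2$.

The first part of (iii) is the definition of $c$. Now fix $s\in(0,\tau]$. Uniformly for $s\leq|t|\leq2\tau$, the number $x=\rho/|V'|$ tends to zero and $\log(1/x)=p\varphi+O(\log p)$. From \eqref{tail} and \eqref{I1}, we get $I(F)\leq I(x)\leq x\sqrt{2\log(1/x)}$. Using \eqref{cbound}, it follows that
\[
w(t)\leq(1+o(1))\,\frac{\sqrt{2\varphi''(0)\varphi(t)}}{|\varphi'(t)|}
\qquad\text{for } s\leq|t|\leq2\tau .
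\]
By \eqref{steep}, the last quotient is bounded by a constant smaller than $1$ on this set. Taking $s=\tau$, and decreasing $\eta$ if necessary, we obtain (iii).

Since $w(t_*)=1$ and $s$ is arbitrary, we also obtain $t_*\to0$. Thus, for every fixed $s\in(0,\tau]$ and all large $n$,
\[
d(v)\geq s\min_{|t|\leq2s}\rho(t)\geq\exp\bigl(-p\varphi(2s)-O(\log p)\bigr).
\]
Therefore $\log(1/d(v))=o(p)$. Now (iv) follows from \eqref{I1} and \eqref{cbound}.

For (v), note that $\rho$ is even and $V''=p\varphi''$ when $p=q$. Suppose that $t_*\neq0$. By symmetry, we may assume $t_*<0$. The function $J=\rho\circ F^{-1}$ satisfies $JJ''=-V''\circ F^{-1}$. The difference $J-cI$ is non-negative on a neighbourhood of $[v,1-v]$ and vanishes at $v$ and $1-v$. So $J''(v)\geq cI''(v)$, which means $V''(t_*)\leq c^2$. Hence $V''(t)<c^2$ for $|t|<|t_*|$, and on $(v,1-v)$ we have
\[
J''>-\frac{c^2}{J}\geq-\frac{c}{I}=cI''.
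\]
Then $J-cI$ is strictly convex on this interval and vanishes at its ends. So it is negative inside, which is a contradiction.
\end{proof}

For a smooth function $m:(-\ell,\ell)\to[0,1]$, we write
\[
e=\rho\sqrt{m'^2+k^2I(m)^2},\qquad e_0=\rho\sqrt{m'^2+c^2I(m)^2},
\]
and
\[
\En(m)=\int_{-\ell}^{\ell}e\,dt,\qquad \Eout(m)=\int_{|t|\geq\tau}e\,dt,\qquad
\mathcal D(m)=\int_{-\tau}^{\tau}(e-e_0)\,dt .
\]
By Lemma \ref{asymptotics} (i), $\mathcal D(m)\geq0$ for large $n$. The next lemma reduces the isoperimetric problem to the functional $\En$.

\begin{lemma}\label{reduction}
Let $f:S^n\to[0,1]$ be smooth and let $m(t)$ be its mean value on $\Sigma_t$. Then
\[
\En(m)\leq\int_{S^n}\bigl(|\nabla f|+k\,I(f)\bigr)\,d\Vol .
\]
\end{lemma}

\begin{proof}
Let $G=\sqrt{|\nabla^{\Sigma_t}f|^2+k^2I(f)^2}$. The integrand on the right is at least $\sqrt{(\partial_tf)^2+G^2}$. The probability measure induced by $\Sigma_t$ on $S^p\times S^q$ does not depend on $t$, so the mean of $\partial_tf$ is $m'$. By Theorem \ref{bobkov}, the mean of $G$ is at least $kI(m)$. The result follows from Jensen's inequality for the Euclidean norm and integration in $t$.
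\end{proof}

If $k\geq c$ and $w\leq1$ held everywhere, Bobkov's inequality would give the required lower bound for $\En$ at once. We have these inequalities only for $|t|\leq2\tau$. We therefore replace $m$ by $0$ or $1$ near each end of the interval, and pay for this change with the factor $1-\eta$ of Lemma \ref{asymptotics}.

\begin{lemma}\label{oned}
For all large $n$, every smooth function $m:(-\ell,\ell)\to[0,1]$ with $\En(m)<\infty$ satisfies
\[
\En(m)\ \geq\ c\,I(v)-\Lambda\,\Bigl|\int m\rho\,dt-v\Bigr|+\mathcal D(m)+\frac\eta2\,\Eout(m).
\]
\end{lemma}

\begin{proof}
Let $\theta=2/(\tau\inf k)$, so that $\theta=O(p^{-1/2})$. By \eqref{I1}, we have $\rho\,d(m)\leq2e/k$. Averaging over $[-2\tau,-\tau]$ and $[\tau,2\tau]$, we find points $t_-$ and $t_+$ in these intervals such that
\begin{equation}\label{jump}
j:=\rho(t_-)\,d(m(t_-))+\rho(t_+)\,d(m(t_+))\leq\theta\,\Eout(m).
\end{equation}
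Let $\sigma_\pm\in\{0,1\}$ be nearest to $m(t_\pm)$. Define $\widetilde m$ to be $\sigma_-$ for $t<t_-$, to be $m$ on $[t_-,t_+]$, and to be $\sigma_+$ for $t>t_+$.

We first estimate the change of volume. By Fubini's theorem and Lemma \ref{asymptotics} (ii),
\begin{align*}
\int_{t_+}^{\ell}|m-\sigma_+|\,\rho\,dt
&\leq d(m(t_+))\bigl(1-F(t_+)\bigr)+\int_{t_+}^{\ell}|m'|\,(1-F)\,dt\\
&\leq\frac1{hp}\Bigl(\rho(t_+)\,d(m(t_+))+\int_{t_+}^{\ell}e\,dt\Bigr).
\end{align*}
The same argument applies at the other end. As $\theta\leq1$ for large $n$, we obtain
\begin{equation}\label{volume}
\Bigl|\int(\widetilde m-m)\rho\,dt\Bigr|\leq\frac{2}{hp}\,\Eout(m).
\end{equation}

The map $T=F^{-1}\circ\Phi$ sends the Gaussian measure to $\rho\,dt$, and $cT'=w\circ T$. We apply the one-dimensional case of Theorem \ref{bobkov} to $\widetilde m\circ T$ and multiply by $c$. The jump at $t_\pm$ contributes $w\rho\,d(m)$, evaluated at that point. Since $w(t_\pm)\leq1$, we get
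\[
c\,I\Bigl(\int\widetilde m\rho\,dt\Bigr)\leq\int_{t_-}^{t_+}\rho\sqrt{w^2m'^2+c^2I(m)^2}\;dt+j .
\]
By Lemma \ref{asymptotics} (i) and (iii), the last integrand is at most $e_0$ for $|t|\leq\tau$, and at most $(1-\eta)e$ on the rest of $[t_-,t_+]$. With \eqref{jump}, this gives
\[
c\,I\Bigl(\int\widetilde m\rho\,dt\Bigr)\leq\En(m)-\mathcal D(m)-(\eta-\theta)\,\Eout(m).
\]
On the other hand, \eqref{I2} and \eqref{volume} give
\[
c\,I\Bigl(\int\widetilde m\rho\,dt\Bigr)\geq c\,I(v)-\Lambda\,\Bigl|\int m\rho\,dt-v\Bigr|-\frac{2\Lambda}{hp}\,\Eout(m).
\]
Finally, $\theta+2\Lambda/(hp)\leq\eta/2$ for large $n$, by Lemma \ref{asymptotics} (iv).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Fix $n$ so large that the preceding lemmas hold. Let $E\subset S^n$ be a set of finite perimeter and volume $v$. There are smooth functions $f_i:S^n\to[0,1]$ which converge in $L^1$ to the characteristic function of $E$ and satisfy $\int|\nabla f_i|\,d\Vol\to P(E)$ (see \cite{MPPP}). Their means $m_i$ converge in $L^1(\rho\,dt)$ to the function $m$ which gives the proportion of $\Sigma_t$ lying in $E$.

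Since $k$ is bounded and $I(f_i)\to0$ in $L^1$, Lemma \ref{reduction} gives $\limsup\En(m_i)\leq P(E)$. Also $\int m_i\rho\,dt\to v$. So Lemma \ref{oned} yields
\[
P(E)\geq c\,I(v)+\limsup_{i\to\infty}\Bigl(\mathcal D(m_i)+\frac\eta2\,\Eout(m_i)\Bigr).
\]
In particular, $\{t<t_*\}$ is isoperimetric.

Suppose now that $E$ is isoperimetric. Then $\mathcal D(m_i)$ and $\Eout(m_i)$ tend to zero. The second fact shows that, on each of $(-\ell,-\tau)$ and $(\tau,\ell)$, the function $m$ is constant and equal to $0$ or $1$. On $[-\tau,\tau]$ we have
\[
\rho^2(k^2-c^2)I(m_i)^2=(e-e_0)(e+e_0),
\]
where $e$ and $e_0$ are formed from $m_i$. By the Cauchy--Schwarz inequality,
\[
\int_{-\tau}^{\tau}\sqrt{k^2-c^2}\;I(m_i)\,\rho\,dt\leq\sqrt{2\,\mathcal D(m_i)\,\En(m_i)}\longrightarrow0 .
\]
Hence $m\in\{0,1\}$ almost everywhere, and $E$ is a union of orbits. Having finite perimeter, it is bounded by finitely many orbits $\Sigma_{t_1},\dots,\Sigma_{t_N}$, with $N\geq1$ and $|t_r|\leq\tau$. Therefore
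\begin{equation}\label{last}
c\,I(v)=P(E)=\sum_{r=1}^N\rho(t_r)\geq c\sum_{r=1}^N I(F(t_r)).
\end{equation}

Extend $I$ to an even function on $\mathbb R$ of period $1$. It is an increasing, strictly concave function of the distance to $\mathbb Z$, and it vanishes on $\mathbb Z$. So $I(x+y)\leq I(x)+I(y)$, with strict inequality when $x,y\notin\mathbb Z$. Modulo $\mathbb Z$, the volume $v$ is an alternating sum of the numbers $F(t_r)\in(0,1)$. Thus \eqref{last} forces $N=1$, and $E$ is one side of an orbit.

If $n$ is odd, then $v=1/2$ by Lemma \ref{asymptotics} (v). The only orbit which bisects the volume is the minimal orbit $\Sigma_0$.
\end{proof}

\subsection{Minimal hypersurfaces of least area}
In a round sphere, the minimal hypersurfaces of least area are the equators. Theorem \ref{main2} shows that their topological type is not preserved under strict quarter-pinching either.

\begin{corollary}\label{least}
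Let $0<\delta<1/3$. For every sufficiently large $p$, there is a $\delta$-pinched metric on $S^{2p+1}$ which has a unique closed embedded minimal hypersurface of least area. This hypersurface is diffeomorphic to $S^p\times S^p$.
\end{corollary}

\begin{proof}
Take the metric of Theorem \ref{main2}. It suffices to compare $\Sigma_0$ with an arbitrary connected, closed, embedded minimal hypersurface $S$. Such a hypersurface separates the sphere. Let $\Omega$ be a side of volume at least $1/2$, and let $\Omega_s$ be the set of points of $\Omega$ at distance greater than $s$ from $S$.

Since $\Ric\geq2p\,\delta$ and $S$ is minimal, the Jacobian of the normal exponential map at distance $s$ is at most $\cos^{2p}(\sqrt\delta\,s)$ before the first focal point. That point occurs at distance at most $\pi/(2\sqrt\delta)$ \cite{HK}. The coarea formula then gives
\[
P(\Omega_s)\leq\cos^{2p}(\sqrt\delta\,s)\,P(\Omega)
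\]
for almost every $s\in[0,\pi/(2\sqrt\delta))$. The volume of $\Omega_s$ is continuous in $s$, so lower semicontinuity of the perimeter extends the inequality to every such $s$.

Choose $s\geq0$ with $\Vol(\Omega_s)=1/2$. By Theorem \ref{main2},
\[
\rho(0)\leq P(\Omega_s)\leq\cos^{2p}(\sqrt\delta\,s)\,P(\Omega).
\]
So the area of $S$ is at least that of $\Sigma_0$. If they are equal, then $s=0$ and $\Omega$ is an isoperimetric region of volume $1/2$. Hence $S=\Sigma_0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BL} D.~Bakry and M.~Ledoux, L\'evy--Gromov's isoperimetric inequality for an infinite dimensional diffusion generator, \emph{Invent. Math.} 123 (1996), 259--281.

\bibitem{BCE} J.~L.~Barbosa, M.~do Carmo and J.~Eschenburg, Stability of hypersurfaces of constant mean curvature in Riemannian manifolds, \emph{Math. Z.} 197 (1988), 123--138.

\bibitem{Barthe} F.~Barthe, Extremal properties of central half-spaces for product measures, \emph{J. Funct. Anal.} 182 (2001), 81--107.

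\bibitem{BM} F.~Barthe and B.~Maurey, Some remarks on isoperimetry of Gaussian type, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 36 (2000), 419--434.

\bibitem{Bobkov} S.~G.~Bobkov, An isoperimetric inequality on the discrete cube, and an elementary proof of the isoperimetric inequality in Gauss space, \emph{Ann. Probab.} 25 (1997), 206--214.

\bibitem{BS} S.~Brendle and R.~Schoen, Manifolds with $1/4$-pinched curvature are space forms, \emph{J. Amer. Math. Soc.} 22 (2009), 287--307.

\bibitem{FT} G.~Franz and F.~Trinca, On the stability of minimal submanifolds in conformal spheres, \emph{J. Geom. Anal.} 33 (2023).

\bibitem{HW} X.~Han and Y.~Wen, The stability of Yang--Mills connections on $\delta$-pinched manifolds, preprint (2026). {\tt arXiv:2602.15666}

\bibitem{HK} E.~Heintze and H.~Karcher, A general comparison theorem with applications to volume estimates for submanifolds, \emph{Ann. Sci. \'Ecole Norm. Sup.} (4) 11 (1978), 451--470.

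\bibitem{Howard} R.~Howard, The nonexistence of stable submanifolds, varifolds, and harmonic maps in sufficiently pinched simply connected Riemannian manifolds, \emph{Michigan Math. J.} 32 (1985), 321--334.

\bibitem{LS} H.~B.~Lawson and J.~Simons, On stable currents and their application to global problems in real and complex geometry, \emph{Ann. of Math.} 98 (1973), 427--450.

\bibitem{MPPP} M.~Miranda Jr., D.~Pallara, F.~Paronetto and M.~Preunkert, Heat semigroup and functions of bounded variation on Riemannian manifolds, \emph{J. Reine Angew. Math.} 613 (2007), 99--119.

\bibitem{Petersen} P.~Petersen, \emph{Riemannian Geometry}, third edition, Graduate Texts in Mathematics 171, Springer, 2016.

\bibitem{Ros} A.~Ros, The isoperimetric problem, in \emph{Global theory of minimal surfaces}, Clay Math. Proc. 2, Amer. Math. Soc., 2005, 175--209.

\bibitem{Simons} J.~Simons, Minimal varieties in Riemannian manifolds, \emph{Ann. of Math.} 88 (1968), 62--105.

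\bibitem{Souam} R.~Souam, Stable CMC and index one minimal surfaces in conformally flat manifolds, \emph{Int. Math. Res. Not. IMRN} (2015).

\bibitem{TU} F.~Torralbo and F.~Urbano, Compact stable constant mean curvature surfaces in homogeneous $3$-manifolds, \emph{Indiana Univ. Math. J.} 61 (2012), 1129--1156.

\end{thebibliography}
\end{document}
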